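# A short proof of the Casalaina-Martin–Jensen–Laza theorem on log canonical models in genus four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casalaina-Martin, Jensen and Laza identified the models $\overline M_4(\alpha)$, $\alpha\le 5/9$, with GIT quotients of the space of $(2,3)$ complete intersections in $\mathbb P^3$. Their proof classifies the semistable curves for every linearization. We prove their Main Theorem without any such classification. We also prove the two endpoint cases, which they quote from earlier work.

## 1. Introduction

We work over $\mathbb C$, and all parameters are rational. Let $K=13\lambda-2\delta$ be the canonical class of the stack $\overline{\mathcal M}_4$, and put
$$\overline M_4(\alpha)=\operatorname{Proj}\bigoplus_n H^0\big(\overline{\mathcal M}_4,\,n(K+\alpha\delta)\big).$$

Let $V_d$ be the space of forms of degree $d$ in $x_0,\dots,x_3$, and let $G=\mathrm{SL}_4$. Let $X=\mathbb PE$ be the $\mathbb P^{15}$-bundle over $\mathbb P^9$ of pairs $([q],[f])$ with $q\in V_2$ and $f\in V_3/qV_1$. Its Picard group is generated by $\eta=\mathcal O_{\mathbb P^9}(1)$ and $h=\mathcal O_{\mathbb PE}(1)$. A section of $a\eta+bh$ is a polynomial in $(q,f)$ of bidegree $(a,b)$ that is unchanged by $f\mapsto f+lq$ for $l\in V_1$. If it is $G$-invariant, we call it an *invariant of slope* $b/a$.

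Let $R_t$ be the graded ring of invariants of slope $t$, and put
$$Y_t=\operatorname{Proj}R_t,\qquad X_t=\{x\in X:\ \sigma(x)\ne0\text{ for some invariant }\sigma\text{ of slope }t\}.$$
We match parameters by $t=\frac{34\alpha-16}{33\alpha-14}$:

| $\alpha$ | 8/17 | 29/60 | 1/2 | 23/44 | 5/9 |
|---|---|---|---|---|---|
| $t$ | 0 | 2/9 | 2/5 | 6/11 | 2/3 |

Write $\mathrm{Chow}_{4,1}$ and $\mathrm{Hilb}^m_{4,1}$ for the closures of the sets of Chow forms and of $m$-th Hilbert points of canonical genus four curves.

**Theorem** (the Main Theorem of [CMJL14]).

**(a)** For $8/17\le\alpha\le5/9$ we have $\overline M_4(\alpha)\cong Y_t$, a normal projective variety. For $0<t<2/3$, the set $X_t$ is Mumford's semistable locus for $\eta+th$, and $Y_t$ is its GIT quotient. The model is a point for $\alpha=8/17$ and is empty for smaller $\alpha$.

**(b)** $Y_t$ is constant on each of the intervals
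$$(0,\tfrac29],\qquad(\tfrac29,\tfrac25),\qquad(\tfrac25,\tfrac6{11}),\qquad(\tfrac6{11},\tfrac23).$$
If $s$ lies in one of the last three and $w$ is an endpoint of that interval, there is a birational morphism $Y_s\to Y_w$. For $w=2/9$ it is a divisorial contraction, sending the Petri divisor to a point. For the other $w$ it is a small contraction and not an isomorphism. At $w=2/5$ and at $w=6/11$ the two contractions form a flip.

**(c)** $Y_t\cong|\mathcal O_{\mathbb P^1\times\mathbb P^1}(3,3)|/\!/\operatorname{Aut}(\mathbb P^1\times\mathbb P^1)$ for $0<t\le2/9$.

**(d)** $Y_{2/3}\cong\mathrm{Chow}_{4,1}/\!/G$.

**(e)** For $m\ge2$ we have $\mathrm{Hilb}^m_{4,1}/\!/G\cong Y_{t_m}$, where $t_m=\frac{2(m-2)^2}{3m^2-9m+8}$. This gives every model with $29/60<\alpha<5/9$, except the one at $\alpha=23/44$.

At $t=0$ and $t=2/3$, the quotient of $\mathbb PE$ is understood as $\operatorname{Proj}R_t$.

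### Previous work

Fedorchuk [F] identified the model in (c). The model in (d) was identified in [CMJL12], using Allcock's classification of semistable cubic threefolds.

The proof in [CMJL14] starts from the lists of semistable curves in those two papers. It derives the list in each chamber by case analysis and basin-of-attraction arguments. Since $\eta+th$ is not ample for $t\ge1/2$, it works on the Rojas–Vainsencher resolution, a sequence of seven blow-ups of $X$. It then uses the lists to identify the quotients with log canonical models.

Later work [LZ, ADLW, ADLLZ] takes the theorem as an input. In particular, [ADLW] completes the Hassett–Keel program in genus four. I know of no other proof of the theorem.

### What is new

The contribution is the proof, which has four main steps.

1. The log canonical rings are identified with rings of invariants before any GIT is done (§2).
2. The possible walls are found by comparing two lists of four monomials (§4).
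3. One computation shows that a single curve on each wall is semistable (§5).
4. Smallness of the contractions follows from ampleness of $\kappa$ on $\overline M_4$. Their nontriviality follows from a count of Picard ranks (§6).

The lists of semistable singularities in [CMJL14] are not part of the Main Theorem, and we neither use nor reprove them.

Several ideas are borrowed. The pencils in §2 are used as in Farkas–Popa [FP]. The weight vectors, the four special curves and the statement of Lemma 2 occur in [CMJL14]. The cubic threefold $zq+f$ comes from [CMJL12]. Locating walls through stabilizers is a principle of variation of GIT [DH, T]. Laza and O'Grady [LO] combined it with the Chow variety to study $(2,4)$ curves.

Apart from textbook facts on curves and on GIT for ample linearizations [MFK], we use two results.

* **Cornalba–Harris [CH].** The class $\kappa=12\lambda-\delta$ is ample on $\overline M_4$.
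* **Kempf–Ness [KN].** Let $v\neq0$ lie in a representation of $\mathrm{SL}_n$ with an $\mathrm{SU}_n$-invariant inner product. If $\langle\xi v,v\rangle=0$ for all $\xi\in\mathfrak{sl}_n$, then the orbit of $v$ is closed. In particular, $v$ is semistable.

## 2. Log canonical forms are invariants

Let $U\subset X$ be the locus where $q$ and $f$ are coprime. Let $U^\circ\subset U$ be the locus of integral curves with at worst nodes.

The complement of $U^\circ$ in $X$ has codimension at least two. Indeed, a general pencil of $(3,3)$ curves on a smooth quadric lies in $U^\circ$, a general curve on a quadric cone is smooth, and quadrics of rank at most two have codimension three.

The canonical embedding identifies $[U^\circ/\mathrm{PGL}_4]$ with the open substack $\mathcal M^\circ\subset\overline{\mathcal M}_4$ of irreducible non-hyperelliptic curves. The only divisors in the complement of $\mathcal M^\circ$ are $\Delta_1$ and $\Delta_2$.

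Let $\zeta$ be the hyperplane class of $\mathbb P^3$. The universal curve in $\mathbb P^3\times U^\circ$ has class $(2\zeta+\eta)(3\zeta+h)$ and relative dualizing sheaf $\zeta+\eta+h$. Pushing forward gives
$$\lambda=4\eta+4h,\qquad \kappa=15\eta+14h,\qquad \delta=12\lambda-\kappa=33\eta+34h .$$
So $K+\alpha\delta$ pulls back to
$$L_\alpha=(33\alpha-14)\eta+(34\alpha-16)h.$$
Linearizations are unique, since $G$ has no nontrivial characters.

**Proposition 1.** For $\alpha\le5/9$ and $n>0$ with $n\alpha\in\mathbb Z$,
$$H^0\big(\overline{\mathcal M}_4,n(K+\alpha\delta)\big)=H^0(X,nL_\alpha)^G .$$

*Proof.* The right side is the space of sections of $n(K+\alpha\delta)$ over $\mathcal M^\circ$. A nonzero such section has divisor $D+e_1\delta_1+e_2\delta_2$ on $\overline{\mathcal M}_4$, where $D$ is effective and contains neither $\Delta_i$. We must show that $e_i\ge0$.

Take a general pencil of plane cubics for $i=1$, and a general pencil of curves of type $(2,3)$ on $\mathbb P^1\times\mathbb P^1$ for $i=2$. Attach a fixed general pointed curve of genus $4-i$ at a base point. This gives a curve $B_i$ in $\Delta_i$. The degrees of $(\lambda,\delta_0,\delta_1,\delta_2)$ are
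$$(1,12,-1,0)\ \text{ on }B_1,\qquad(2,20,0,-1)\ \text{ on }B_2 .$$
Thus $K+\alpha\delta$ has degrees $11\alpha-9$ and $19\alpha-12$, both negative. The curves $B_i$ sweep out a dense subset of $\Delta_i$, so $D\cdot B_i\ge0$. Hence
$$e_i=D\cdot B_i-n(K+\alpha\delta)\cdot B_i>0.\qquad\blacksquare$$

Therefore $\overline M_4(\alpha)\cong Y_t$ for $8/17\le\alpha\le 5/9$. Since $R_0=\mathbb C[\det q]$, the space $Y_0$ is a point. For $\alpha<8/17$ the coefficient of $h$ in $L_\alpha$ is negative, so there are no sections.

## 3. The quotients

Give the variables $x_i$ weights with sum zero. Suppose the monomials of $q$ have weight at most $\mu$, and those of $f$ have weight at most $\nu$. If $\mu+t\nu<0$, every invariant of slope $t$ vanishes at $(q,f)$. We need four instances of this test. Throughout, $q_0=x_1x_3-x_2^2$.

| | Condition | Weights | $\mu,\nu$ | Not in $X_t$ for |
|---|---|---|---|---|
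| (1) | $x_0$ divides $q$ and $f$ | $(-3,1,1,1)$ | $-2,-1$ | all $t\ge0$ |
| (2) | $q\in\mathbb C[x_2,x_3]$ | $(1,1,-1,-1)$ | $-2,3$ | $t<2/3$ |
| (3) | $q\in\mathbb C[x_1,x_2,x_3]$ | $(3,-1,-1,-1)$ | $-2,9$ | $t<2/9$ |
| (4) | $q=q_0$, and $f$ contains none of $x_0^3,\ x_0^2x_2,\ x_0^2x_1,\ x_0x_1^2$ | $(3,1,-1,-3)$ | $-2,3$ | $t<2/3$ |

**Proof of (c).** By (3), every invariant of slope less than $2/9$ is divisible by $\det q$. An invariant section over $\{\det q\ne0\}$ has the form $\tau/(\det q)^k$ with $\tau$ an invariant. If the section has slope in $(0,2/9]$ and $k>0$, then $\tau$ has smaller slope, so a factor $\det q$ cancels. Hence every such section extends to $X$.

The smooth quadrics form one $G$-orbit. The stabilizer of one of them maps onto $\operatorname{Aut}(\mathbb P^1\times\mathbb P^1)$ with finite kernel, and it scales $q$ by fourth roots of unity. So for $4\mid a$, the invariant sections of $a\eta+bh$ over $\{\det q\neq0\}$ are the degree $b$ invariants of this stabilizer on $H^0(\mathcal O(3,3))$. Taking Proj gives (c). ∎

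To treat all slopes, we use two kinds of equivariant morphism $\varphi$ from $U$ to a projective space $\mathbf P$. Both are birational onto their images.

**(H)** For $m\ge3$, send $(q,f)$ to the Plücker point of $I_m=qV_{m-2}+fV_{m-3}$, a subspace of codimension $6m-3$ in $V_m$. Put $v_d=\dim V_d$. The exact sequence
$$0\to qV_{m-2}\to I_m\to f\otimes(V_{m-3}/qV_{m-5})\to0$$
gives $\varphi^*\mathcal O(1)=(v_{m-2}-v_{m-5})\eta+(v_{m-3}-v_{m-5})h$. This class has slope $t_m$.

**(C)** For $i\ge0$ and $j>0$, send $(q,f)$ to $q^{\otimes i}\otimes\Phi^{\otimes j}$. Here $\Phi(\ell)=\operatorname{Res}(q|_\ell,f|_\ell)$ is the Chow form, a sextic in the Plücker coordinates of the line $\ell$. It has bidegree $(3,2)$ in $(q,f)$, so $\varphi^*\mathcal O(1)=(i+3j)\eta+2jh$. Every slope in $(0,2/3]$ occurs.

**Lemma 2.** If a one-parameter family in $U$ tends to a point of $X\setminus U$, then its limit in $\mathbf P$ is unstable.

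*Proof.* Write the limit in $X$ as $(q,f)=(x_0l,\,x_0g)$ with $l\nmid g$. Use the weights $(-3,1,1,1)$.

(H) The limit subspace $I\subset V_m$ contains $x_0^e\,(l,g)_{m-e}$ for each $e\ge1$. The conic $V(l,g)$ has Hilbert function $2d+1$. So a monomial basis of $V_m/I$ has at most $2(m-e)+1$ members divisible by $x_0^e$. Summing over $e=1,\dots,m$ shows that its total degree in $x_0$ is at most $m^2$. Every monomial basis therefore has total weight at least
$$m(6m-3)-4m^2>0,$$
and $I$ is unstable.

(C) The flat limit lies in $V(q,f)$, which agrees with the conic $V(l,g)$ off the plane $x_0=0$. So the part of the limit cycle in that plane has degree at least $4$. The Chow form of this part involves only the Plücker coordinates $p_{01},p_{02},p_{03}$, which have weight $-2$. The other Plücker coordinates have weight $2$. Thus all weights of the limit Chow form are at most $-8+4<0$. All weights of $q$ are negative too. ∎

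**Proposition 3.** Let $\varphi$ be one of these maps, of slope $t$, and let $Z$ be the normalization of $\overline{\varphi(U)}$. Then $X_t=\varphi^{-1}(\mathbf P^{ss})$, the map $X_t\to Z^{ss}$ is proper and birational, and $Y_t=Z/\!/G$.

*Proof.* Put $U'=\varphi^{-1}(\mathbf P^{ss})$. We first check that $U'\ne\emptyset$. Bring's curve $\sum y_i=\sum y_i^2=\sum y_i^3=0$ in $\mathbb P^4$ gives a point of $U$ fixed by an irreducible subgroup $A_5\subset\mathrm{SU}_4$. If $v$ represents its image in $\mathbf P$, the functional $\xi\mapsto\langle\xi v,v\rangle$ on $\mathfrak{sl}_4$ is $A_5$-invariant. It vanishes by Schur's lemma, so $v$ is semistable.

By Lemma 2 and the valuative criterion, $U'\to Z^{ss}$ is proper. It is birational with normal target, so $U'$ and $Z^{ss}$ have the same sections of $\mathcal O(n)$. We get injections
$$H^0(Z,\mathcal O(n))^G\hookrightarrow H^0(U,\varphi^*\mathcal O(n))^G\hookrightarrow H^0(Z^{ss},\mathcal O(n))^G .$$
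For $n$ large and divisible, the last space is $H^0(Z/\!/G,\mathcal O(n))$ and the composite is bijective. The middle space is a graded piece of $R_t$, because $X\setminus U$ has codimension at least two. Hence $Y_t=Z/\!/G$ and $X_t\cap U=U'$. Finally, $X_t\subset U$ by (1). ∎

**Proof of (a).** The maps (C) show that $Y_t$ is normal and projective for $0<t\le2/3$. If $t<2/3$, then $i>0$, and every quadric occurring in $X_t$ is normal by (2). A Cartier divisor on a normal surface is determined by its cycle. So $X_t\to Z^{ss}$ is injective, and it is an isomorphism by Zariski's main theorem.

Consequently every invariant $\sigma$ of slope $t$ has affine nonvanishing locus $X_\sigma$. Thus $X_t$ is Mumford's semistable locus, with quotient $Y_t$. The rest of (a) was proved in §2. ∎

**Proof of (d).** Take (C) with $(i,j)=(0,1)$. Proposition 3 identifies $Y_{2/3}$ with the quotient of the normalized Chow variety. The Appendix checks that normalization does not change the semistable locus. Nothing else depends on that check. ∎

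**Proof of (e).** For $m=2$ both sides are points. For $m\ge3$, Proposition 3 shows that $X_{t_m}\to(\mathrm{Hilb}^m_{4,1})^{ss}$ is surjective. It has an inverse morphism, given by the constant-rank kernels
$$I_d=\{g\in V_d: gV_{m-d}\subset I_m\},\qquad d=2,3.$$
So this semistable locus is smooth, and its quotient is $Z/\!/G=Y_{t_m}$.

Finally, $t_3=1/4$ and $t_4=2/5$. The values $t_5,t_6,t_7$ lie in $(2/5,6/11)$, and $t_m\in(6/11,2/3)$ for $m\ge8$. The last assertion of (e) therefore follows from (b). ∎

It remains to prove (b).

## 4. The walls

Choose finitely many bihomogeneous generators of the ring of $G$-invariant polynomials in $(q,\Phi)$. Let $0<t\le2/3$. By Proposition 3, a point $x\in U$ lies in $X_t$ exactly when $t$ is in the convex hull of the slopes of the generators not vanishing at $x$. So $X_t$ is constant between consecutive slopes of generators, and
$$X_s\subset X_w\quad\text{for all $s\in(0,\tfrac23]$ close enough to a given $w\in(0,\tfrac23]$.}$$

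**Proposition 4.** If $0<w<2/3$ and this inclusion is strict on at least one side of $w$, then $w\in\{2/9,\ 2/5,\ 6/11\}$.

*Proof.* The set $X_w\setminus X_s$ contains an orbit $Gx$ that is closed in $X_w$. Write $x=(q,f)$, and choose an invariant $\sigma$ of slope $w$ with $\sigma(x)\ne0$.

We claim that some one-parameter subgroup $\rho$ fixes $x$ and has nonzero weight on $q$. Otherwise the stabilizer of $x$ scales $q$ through a finite group. Then for some $n>0$, both $n\eta$ and $-n\eta$ have nowhere-zero invariant sections on $Gx$. These extend to invariant sections on the affine variety $X_\sigma$. Multiplying by a high power of $\sigma$ gives invariants that are nonzero at $x$ and have slopes on both sides of $w$. Their products show that $x\in X_s$ for all $s$ near $w$, a contradiction.

Since $\det q$ is invariant, the claim forces $\det q=0$. By (2), $q$ has rank three. We can therefore diagonalize $\rho$ in coordinates with $q=q_0$. Multiply the weights by a nonzero rational number so that $q$ has weight $-2$, and exchange $x_1$ and $x_3$ if necessary. The weights become
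$$(3,\,-1+r,\,-1,\,-1-r),\qquad r\ge0.\tag{$*$}$$
Choose the representative $f$ to have pure weight $\nu$. As $\sigma(x)\ne0$, we have $-2+w\nu=0$. Thus $\nu=2/w>3$.

Now apply (4), and also (4) with $x_1$ and $x_3$ exchanged. The cubic $f$ contains a monomial from each of the two lists. Reading off their weights gives
$$\nu\in\{9,\ 5,\ 5+r,\ 1+2r\}\cap\{9,\ 5,\ 5-r,\ 1-2r\}.$$
Suppose $\nu\ne9,5$. Since $\nu>3$, the second set gives $\nu=5-r$ with $r>0$. The first then gives $\nu=1+2r$, so $\nu=11/3$. Hence $w=2/\nu$ is $2/9$, $2/5$ or $6/11$. ∎

Together with (c), this shows that $Y_t$ is constant on the intervals in (b). The inclusions $X_s\subset X_w$ induce the morphisms $\pi:Y_s\to Y_w$.

## 5. One semistable curve on each wall

Let $C_w=(q_0,f_w)$ be as in the following table. It is fixed by the subgroup $(*)$ for the listed value of $r$. The last three columns are used in the proof below.

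| $w$ | $f_w$ | $r$ | $(n_j)$ | $(a,b)$ | $N$ |
|---|---|---|---|---|---|
| 2/9 | $x_0^3$ | 0 | $6,3;\ 2$ | $(9,2)$ | 6 |
| 2/5 | $x_0^2x_2$ | 0 | $4,1;\ 2$ | $(5,2)$ | 4 |
| 6/11 | $x_0^2x_3+x_0x_1^2$ | 4/3 | $6,5;\ 4,2$ | $(11,6)$ | 10 |
| 2/3 | $x_0^2x_3+x_1^3$ | 2 | $3,3;\ 3,1$ | $(6,4)$ | 6 |

**Proposition 5.** $C_w\in X_w$.

*Proof.* Add a fifth variable $z$, and let $p\in\mathbb C^5$ be the vector with $z=1$ and all $x_i=0$. Let $m_j$ be the monomials of
$$F=zq_0+f_w=zx_1x_3-zx_2^2+f_w,$$
in the order written. In each row of the table,
$$\prod_j m_j^{\,n_j}=z^a(x_0x_1x_2x_3)^N,\qquad \sum_j n_j=a+b,\qquad k:=a-N=\frac{2a-3b}4\ge0 .$$

Use the standard $\mathrm{SU}_5$-invariant inner products, for which monomials are orthogonal. The exponent vectors of the $m_j$ are linearly independent. So we may rescale the variables to give the $j$-th term of $F$ squared norm $n_j$. This does not change the orbit of $C_w$ in $X$. Put
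$$v=F^{\otimes(a+b)}\otimes p^{\otimes k}.$$
For diagonal $\xi\in\mathfrak{sl}_5$, the product formula gives $\langle\xi v,v\rangle=N\operatorname{tr}(\xi)\|v\|^2=0$. For an off-diagonal elementary matrix $\xi$, we have $\langle\xi p,p\rangle=0$. We also have $\langle\xi F,F\rangle=0$, because no two $m_j$ share a quadratic factor.

By Kempf–Ness, some $\mathrm{SL}_5$-invariant polynomial $\Theta$ of bidegree $(n(a+b),nk)$, with $n>0$, is nonzero at $(F,p)$. Define
$$\sigma(q,f)=\Theta(zq+f,\ p).$$
The group $G$ and the substitutions $z\mapsto z+l$ fix $p$. So $\sigma$ is invariant under $G$ and under $f\mapsto f+lq$.

Let $(a',b')$ be the bidegree of a term of $\sigma$. Then $a'+b'=n(a+b)$. Invariance under the subgroup with weight $4$ on $z$ and weight $-1$ on each $x_i$ gives $2a'-3b'=4nk$. Hence $(a',b')=(na,nb)$. So $\sigma$ is an invariant of slope $b/a=w$ that is nonzero at $C_w$. ∎

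## 6. The contractions

**Lemma 6.** Let $x\in U^\circ\cap X_u$ and $u<t\le2/3$. Then $x\in X_t$, and any $x'\in U^\circ\cap X_t$ with the same image in $Y_t$ lies in $Gx$.

*Proof.* Let $x'\in U^\circ\setminus Gx$. Then $x$ and $x'$ are non-isomorphic stable curves. Since $\kappa$ is ample and pulls back to $15\eta+14h$, there is an invariant $\sigma$ of slope $14/15$ with $\sigma(x)\ne0$ and $\sigma(x')=0$. Choose $\tau$ of slope $u$ with $\tau(x)\ne0$. Some product $\sigma^i\tau^j$ with $i,j>0$ has slope $t$. It vanishes at $x'$ but not at $x$. ∎

Taking $u=0$ shows that $\dim Y_t=9$ for $0<t\le 2/3$, and that each $\pi$ is birational.

A curve on a quadric cone that misses the vertex degenerates to $C_{2/9}$ under the weights $(3,-1,-1,-1)$. By Proposition 5, all such curves lie in the open set $X_{2/9}$, and they have the same image in $Y_{2/9}$. Since $X_0=\{\det q\neq0\}$, the set
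$$\Omega=U^\circ\cap(X_0\cup X_{2/9})$$
has complement of codimension at least two in $X$. For $2/9<t\le2/3$, Lemma 6 shows that $\Omega\subset X_t$ and that distinct orbits in $\Omega$ have distinct images in $Y_t$.

**End of the proof of (b).** Fix $\pi:Y_s\to Y_w$. For every $s'$ in the interval containing $s$, a multiple of $\eta+s'h$ descends to an ample bundle on $Y_s$. So $\eta$ and $h$ descend as $\mathbb Q$-line bundles. The class $\eta+wh$ is pulled back from $Y_w$, and
$$\eta+sh=\tfrac sw(\eta+wh)+\left(1-\tfrac sw\right)\eta .$$
Hence
$$\eta\text{ is $\pi$-ample if }s<w,\qquad-\eta\text{ is $\pi$-ample if }s>w.\tag{$**$}$$

*The case $w=2/9$.* The Petri divisor $P=\{\det q=0\}\subset Y_s$ is irreducible, and its class is a positive multiple of $\eta$. We saw above that a dense subset of $P$ maps to one point. By $(**)$, every contracted curve meets $P$ negatively, so it lies in $P$. Thus $P$ is the exceptional locus.

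*For $w>2/9$, $\pi$ is small.* Let $D\subset Y_s$ be a prime divisor. The map $X_s\to Y_s$ is surjective, with fibres of dimension at least $15$. So some component of the preimage of $D$ dominates $D$ and has dimension $8+15=\dim X-1$. This component meets $\Omega$. Hence $\pi$ is injective on a dense open subset of $D$, and it does not contract $D$.

*For $w>2/9$, $\pi$ is not an isomorphism.* For $2/9<t\le2/3$, pullback embeds $\operatorname{Pic}Y_t$ in
$$\operatorname{Pic}^G(X_t)=\operatorname{Pic}X=\mathbb Z\eta\oplus\mathbb Zh .$$
For $t=s$ the image has rank two. For $t=w$, any class in the image has weight zero under the subgroup $(*)$ fixing $C_w\in X_w$. Since $\eta$ has nonzero weight there, $\operatorname{Pic}Y_w$ has rank one. So $\pi$ is not an isomorphism, and its relative Picard number is one.

*Flips.* At $w=2/5$ and $w=6/11$, statement $(**)$ now says that $Y_{w+\epsilon}\dashrightarrow Y_{w-\epsilon}$ is the flip of $\eta$ over $Y_w$. Equivalently, it is the flip of $K+\alpha\delta$ for $\alpha$ just below the wall. ∎

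## Appendix. The Chow-semistable locus is normal

This check is needed only to state (d) for the Chow variety itself rather than its normalization.

Let $S=\mathrm{Chow}_{4,1}^{ss}$. The map $\varphi:X_{2/3}\to S$ is proper and birational, with smooth source. So it suffices to show that $\mathcal O_S\to\varphi_*\mathcal O$ is onto.

Fix $c\in S$. Let $\Sigma$ be the reduced fibre over $c$ and $J$ its ideal. Let $M\subset H^0(J/J^2)$ be the image of the maximal ideal $\mathfrak m_c$. We prove:

> $\Sigma$ is a point or $\mathbb P^1$, the space $M$ generates $J/J^2$, and $M=H^0(J/J^2)$.

It follows that $\mathfrak m_c$ generates $J$, and that $\mathfrak m_c^k\to H^0(J^k/J^{k+1})$ is onto for all $k$. The theorem on formal functions then gives the required surjectivity.

**Functions on $S$.** Let $\Pi$ be a plane transverse to the support of $c$. Let $g$ be a polynomial on an affine chart of $\Pi$ containing $c\cap\Pi$. On lines in $\Pi$, the Chow form of a nearby curve $C$ is the product of the six linear forms given by $C\cap\Pi$. Powers of affine linear functions span all polynomials. So by Newton's identities,
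$$T_g(C)=\operatorname{tr}(g\mid\mathcal O_{C\cap\Pi})$$
is a regular function on $S$ near $c$. Thus $dT_g\in M$.

**Reduced cycles.** If $c$ is reduced, then $\Sigma$ consists of a single curve $C$. A vector in $T_CX=H^0(N_C)$ killed by all $dT_g$ vanishes along a general plane section, so it is zero. This proves the assertion in this case.

**Excluding multiple plane components.** A multiple conic or plane cubic is unstable by the computation in Lemma 2(C). Suppose $x_2=x_3=0$ is a multiple line of $V(q,f)$. Modulo $(x_2,x_3)^2$, write
$$q\equiv ax_2+bx_3,\qquad f\equiv Ax_2+Bx_3,$$
with coefficients in $\mathbb C[x_0,x_1]$. Then $aB=bA$.

* If $a,b$ are independent, we can replace $f$ by some $f-lq\in(x_2,x_3)^2$. The weights $(1,1,-1,-1)$ give $(\mu,\nu)=(0,-1)$.
* If $a=b=0$, the same weights give $(-2,1)$.
* Otherwise we may assume $a=0\ne b$, so $A=0$. The weights $(3,3,-1,-5)$ give $(-2,1)$.

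In each case $(q,f)\notin X_{2/3}$. The only remaining possibility is $c=2\Gamma$, with $\Gamma$ a twisted cubic.

**The double twisted cubic.** On a smooth quadric, $2\Gamma$ has type $(2,4)$ and is not a complete intersection. The singular quadrics through $\Gamma$ are the cones with vertex on $\Gamma$. They form a conic in $\mathbb P^9$, and on each of them $2\Gamma$ is a cubic section. So $\Sigma\cong\mathbb P^1$ and $\eta\cdot\Sigma=2$. Since $(3\eta+2h)\cdot\Sigma=0$, we get $h\cdot\Sigma=-3$. As $K_X=-14\eta-16h$, the bundle $J/J^2$ has rank $23$ and degree $22$.

For $C\in\Sigma$, the sheaf $I_\Gamma/I_C$ is a line bundle on $\Gamma\cong\mathbb P^1$. It has degree $-5$, because $C$ has genus four. It is a quotient of $I_\Gamma/I_\Gamma^2=\mathcal O(-5)^2$, so $C$ is determined by its normal direction at any one point of $\Gamma$.

Near $p\in\Gamma\cap\Pi$, choose coordinates $s,u,y$ with $\Pi=\{s=0\}$ and $C=\{y=u^2=0\}$. A first-order deformation of $C$ has the form
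$$y=\varepsilon(a_0+a_1u),\qquad u^2=\varepsilon(b_0+b_1u),$$
where the $a_i,b_i$ are functions of $s$. If $g$ vanishes to order three at the other two points of $\Gamma\cap\Pi$, then
$$dT_g=(2a_0g_y+b_1g_u+b_0g_{uu})(p).$$
A deformation killed by $M$ thus has $a_0=b_0=b_1=0$, so it lies in $\operatorname{Hom}(I_C/I_\Gamma^2,\,I_\Gamma/I_C)=\mathbb C$. The common kernel of $M$ is therefore $T_C\Sigma$. Hence $M$ generates $J/J^2$, and $h^0(J/J^2)=23+22=45$.

The coefficient $b_0$ is induced by a surjection $N_C|_\Gamma=\mathcal O(6)\oplus\mathcal O(9)\to\mathcal O(10)$, with kernel $\mathcal O(5)$. Since $\Gamma$ is projectively normal, $b_0$ ranges over all of $H^0(\mathcal O(10))$. So its values at eleven fixed points $p_i\in\Gamma$ are independent functionals on $T_CX$, for every $C\in\Sigma$.

At each $p_i$, fix a transverse plane and let the $2$-jet of $g$ run through a basis of the quadratic forms. This gives $33$ elements $b_0(p_i)\,g_{uu}(p_i)$ of $M$. They are linearly independent, because the direction $\partial_u$ varies with $C$. They span only $11$ of the $23$ dimensions of a fibre of $J/J^2$, while $M$ spans the whole fibre. Hence $\dim M\ge33+12=45$, and $M=H^0(J/J^2)$. ∎
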